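\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\stG}{\underline{\Gamma}}
\newcommand{\md}{\text{-}\mathrm{mod}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tors}{\mathsf{t}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cok}{coker}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}
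\newtheorem{lemma}{Lemma}[section]
\newtheorem{prp}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{From Monomorphism Categories of Quivers\\ to Module Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Eiríksson, the submodule category of a self-injective representation-finite algebra $\Lambda$ becomes a module category once finitely many indecomposable objects are factored out. The submodule category is the monomorphism category of the quiver $A_2$. Over an algebraically closed field, we prove that the same holds for the monomorphism category of every acyclic quiver of type $A_n$, $D_n$, $\widetilde A_n$ or $\widetilde D_n$. For chains of submodules we give two explicit equivalences with the modules over a triangular matrix algebra of the stable Auslander algebra, and here $\Lambda$ need not be self-injective. For an arbitrary acyclic quiver we identify the quotient by the split objects. If the quiver is connected and $\Lambda$ is not semisimple, this quotient is abelian only in the case of chains.
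\end{abstract}

\section{Introduction}

Throughout, $k$ is a field and $D=\Hom_k(-,k)$. Algebras and modules are finite-dimensional over $k$, modules are left modules, and unadorned tensor products are taken over $k$. We write $A\md$ for the module category of an algebra $A$, and $T_n(A)$ for the algebra of upper triangular $n\times n$ matrices over $A$. By $\add(X)$ we mean the closure of $X$ under finite direct sums and direct summands.

Let $Q$ be a finite acyclic quiver, in which an arrow $\alpha$ goes from $s(\alpha)$ to $t(\alpha)$. Modules over $AQ\coloneqq kQ\otimes A$ are representations $X=(X_i,X_\alpha)$ of $Q$ in $A\md$. The \emph{monomorphism category} $\cS(Q,A)$ consists of those $X$ for which the map $\bigoplus_{t(\alpha)=i}X_{s(\alpha)}\to X_i$ is injective at every vertex $i$. For the \emph{linear} quiver $1\to\dots\to n$ this is the category $\cS_n(A)$ of chains $X_1\subseteq\dots\subseteq X_n$, and $\cS(A)\coloneqq\cS_2(A)$ is the \emph{submodule category}. The subject originates in work of Birkhoff \cite{Bir}. Its Auslander--Reiten theory was developed by Ringel and Schmidmeier \cite{RS}, and the case of general quivers is treated in \cite{LZ,GKKP,Kva}.

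For an additive subcategory $\cJ$ of $\cC$, the quotient $\cC/\cJ$ is obtained by dividing out the morphisms that factor through $\cJ$. The \emph{kernel} of an additive functor $H$ consists of the objects sent to zero. The functor is \emph{objective} if every morphism sent to zero factors through such an object. Thus a full, dense and objective functor on $\cC$ induces an equivalence from $\cC/\ker H$ to its target. We call a subcategory \emph{finite} if it has only finitely many indecomposable objects up to isomorphism.

From now on $\Lambda$ is a basic representation-finite algebra with $m$ indecomposable modules, and $E$ is their direct sum. Let $\Gamma\coloneqq\End_\Lambda(E)^{\op}$ be the Auslander algebra, $e\in\Gamma$ the idempotent belonging to the summand $\Lambda$ of $E$, and $\stG\coloneqq\Gamma/\Gamma e\Gamma$ the stable Auslander algebra.

For self-injective $\Lambda$, Eiríksson \cite[Theorem 1]{Eir} found two full, dense and objective functors $F,G\colon\cS(\Lambda)\to\stG\md$, each with $2m$ indecomposable objects in its kernel. This extended a theorem of Ringel and Zhang \cite{RZ} for $k[x]/\langle x^N\rangle$. Later Lin \cite{Lin} and Hafezi \cite{Haf} removed the hypotheses on the coefficients, working with exact categories and quasi-resolving subcategories. All these results concern the quiver $A_2$. Our main theorem extends the statement to all classical Dynkin and Euclidean types.

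\begin{theorem}\label{thm:classical}
Let $k$ be algebraically closed and let $\Lambda$ be self-injective and representation-finite. Let $Q$ be an acyclic quiver of type $A_n$, $D_n$, $\widetilde A_n$ or $\widetilde D_n$, with any orientation. Then there are a finite-dimensional algebra $B$ and a full, dense and objective functor
\[
H\colon\cS(Q,\Lambda)\longrightarrow B\md
\]
with finite kernel. In particular $\cS(Q,\Lambda)/\ker H\simeq B\md$.
\end{theorem}

The algebra $B$ is the endomorphism algebra, in a quotient category, of an object built from the radical layers of the projective $\stG$-modules. For chains there is a closed formula, valid over any field and without self-injectivity. Let $P_i$ be the indecomposable projective $kQ$-module at $i$. The objects of
\[
\cV\coloneqq\add(kQ\otimes E)\subseteq\cS(Q,\Lambda)
\]
will be called \emph{split}. The indecomposable ones are the $P_i\otimes M$ with $M$ indecomposable. We write $\overline{\Hom}$ for homomorphisms modulo those factoring through injectives. The Auslander--Reiten translation identifies $\stG$ with $\overline{\End}_\Lambda(E)^{\op}$. For $X\in\cS_n(\Lambda)$ and $2\le j\le n$ put
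\begin{align*}
F(X)_j&\coloneqq\cok\big(\overline{\Hom}_\Lambda(E,X_1)\to\overline{\Hom}_\Lambda(E,X_j)\big),\\
G(X)_j&\coloneqq\cok\big(\Hom_\Lambda(E,X_n)\to\Hom_\Lambda(E,X_n/X_{j-1})\big).
\end{align*}
These are representations of $2\to\dots\to n$ in $\stG\md$, that is, $T_{n-1}(\stG)$-modules. For $n=2$ and $\Lambda$ self-injective they are the functors of \cite{Eir}.

\begin{theorem}\label{thm:chains}
Let $\Lambda$ be any representation-finite algebra and $n\ge2$. Let $\cU$ be the additive subcategory of $\cS_n(\Lambda)$ generated by the chains $(M=\dots=M)$ and by the chains $(M=\dots=M\subseteq I=\dots=I)$ with $I$ injective. Then $\cU$ and $\cV$ have $nm$ indecomposable objects each, and:
\begin{enumerate}[$(i)$]
\item $F$ induces an equivalence $\cS_n(\Lambda)/\cU\to T_{n-1}(\stG)\md$;
\item $G$ induces an equivalence $\cS_n(\Lambda)/\cV\to T_{n-1}(\stG)\md$.
\end{enumerate}
\end{theorem}

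The functor $G$ extends to all acyclic quivers. The next theorem describes its image, and shows that beyond chains the split objects cannot serve as the kernel in Theorem \ref{thm:classical}.

\begin{theorem}\label{thm:split}
Let $\Lambda$ be any representation-finite algebra and $Q$ any finite acyclic quiver. Let $\cF$ be the category of those $\stG Q$-modules which, as $kQ$-modules, have no non-zero injective summand. There is a full, dense and objective functor $G\colon\cS(Q,\Lambda)\to\cF$ with kernel $\cV$. If $Q$ is connected and $\Lambda$ is not semisimple, then $\cS(Q,\Lambda)/\cV$ is abelian if and only if $Q$ is linear.
\end{theorem}

We do not decide whether Theorem \ref{thm:classical} holds for quivers of type $E$, of type $\widetilde E$, or of wild type.

Several ideas in the proofs come from earlier work. Bauer, Botnan, Oppermann and Steen \cite{BBOS} proved an analogue of Theorem \ref{thm:chains} for representations of commutative grids, using cotorsion torsion triples. Our proofs of Theorems \ref{thm:chains}$(ii)$ and \ref{thm:split} apply their mechanism to $\Gamma Q$-modules. The passage from a rigid subcategory to a module category follows Demonet and Liu \cite{DL}. Closest to Theorem \ref{thm:classical} is the work of Christ \cite{Chr}, to whom the gluing idea is due. He glues cluster tilting objects along a triangulation of an unpunctured surface, with coefficients in a $1$-Calabi--Yau cluster category of Dynkin type. The annulus in his setting corresponds to type $\widetilde A_n$ with $\Lambda=k[x]/\langle x^N\rangle$, and we claim no novelty for that case. What we add are the types $D_n$ and $\widetilde D_n$, and arbitrary self-injective representation-finite coefficients, which need be neither standard nor stably Calabi--Yau. Our argument takes place in module categories and does not use the results of \cite{Chr}.

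The paper is arranged as follows. Section \ref{sec:mono} contains the proof of Theorem \ref{thm:split} and a description of relative injective objects in $\cS(Q,\Lambda)$. In Section \ref{sec:stable} we construct a cluster tilting module over $\stG$ for self-injective $\Lambda$. Section \ref{sec:from} gives a criterion for a quotient to be a module category. There we prove Theorem \ref{thm:chains} and a gluing result. In Section \ref{sec:types} we deduce Theorem \ref{thm:classical}.

\section{Monomorphism Categories}\label{sec:mono}

We begin with some standard facts, see \cite{Kva}. Let $A$ be an algebra. An $AQ$-module lies in $\cS(Q,A)$ if and only if it is projective over $kQ$. In particular $\cS(Q,A)$ is closed under extensions and submodules. Dually, $Y$ is injective over $kQ$ if and only if all maps $Y_i\to\bigoplus_{s(\alpha)=i}Y_{t(\alpha)}$ are surjective. We then call $Y$ \emph{$Q$-injective}.

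The Nakayama functor $\nu=D(kQ)\otimes_{kQ}-$ is an equivalence from projective to injective $kQ$-modules. Carrying the action of $A$ along, it becomes an equivalence from $\cS(Q,A)$ to the $Q$-injective $AQ$-modules; compare \cite{ZX}.

The module $P_i$ has the paths starting at $i$ as a basis, and $\Hom(P_i\otimes M,X)=\Hom_A(M,X_i)$. Every $AQ$-module $X$ has the standard resolution
\begin{equation}\label{eq:standard}
0\to\bigoplus_\alpha P_{t(\alpha)}\otimes X_{s(\alpha)}\xrightarrow{\ d\ }\bigoplus_i P_i\otimes X_i\to X\to0,\qquad d(p\otimes x)=p\alpha\otimes x-p\otimes X_\alpha(x).
\end{equation}
At each vertex it is a split sequence of $A$-modules. A short exact sequence which splits at each vertex and ends in a split object is itself split.

\subsection{A Functor to Representations over the Stable Auslander Algebra}

For a $\Gamma Q$-module $Z$, let $\tors Z$ be the sum of the images of all $kQ$-linear maps from injective $kQ$-modules to $Z$. This is a $\Gamma Q$-submodule. Since $kQ$ is hereditary, $\tors Z$ is $Q$-injective and $\tors(Z/\tors Z)=0$. For $X\in\cS(Q,\Lambda)$ we set
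\[
Z(X)\coloneqq\Hom_\Lambda(E,\nu X),\qquad G(X)\coloneqq Z(X)/\tors Z(X).
\]
The functor $Z$ is fully faithful, and $Z(X)$ is a projective $\Gamma$-module at each vertex. As $eZ(X)\cong\nu X$ is injective over $kQ$, it lies in $\tors Z(X)$. Hence $eG(X)=0$, and $G(X)\in\cF$.

\begin{lemma}\label{lem:ext}
Let $Z$ and $J$ be $\Gamma Q$-modules such that every $Z_i$ is projective and $J$ is $Q$-injective. Then $\Ext^1_{\Gamma Q}(Z,J)=0$.
\end{lemma}

\begin{proof}
The sequence \eqref{eq:standard} is a projective resolution of $Z$. So, given maps $g_\alpha\colon Z_{s(\alpha)}\to J_{t(\alpha)}$, we must find $f_i\colon Z_i\to J_i$ with $J_\alpha f_{s(\alpha)}=f_{t(\alpha)}Z_\alpha+g_\alpha$ for all $\alpha$. We choose them inductively, starting at the sinks. This is possible because $Z_i$ is projective and $J_i\to\bigoplus_{s(\alpha)=i}J_{t(\alpha)}$ is surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
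By Lemma \ref{lem:ext}, every map $G(X)\to G(X')$ lifts to a map $Z(X)\to Z(X')$. Thus $G$ is full.

If $X$ is split, then $Z(X)$ is $Q$-injective and $G(X)=0$. Now let $f\colon X\to X'$ satisfy $G(f)=0$, so that $Z(f)$ maps into $\tors Z(X')$. Write $\tors Z(X')=\nu Y$ with $Y\in\cS(Q,\Gamma)$, and choose an epimorphism $R\to Y$ from a projective $\Gamma Q$-module. It splits over $kQ$, so $\nu R\to\nu Y$ is an epimorphism with $Q$-injective kernel. By Lemma \ref{lem:ext}, $Z(f)$ factors through $\nu R$. We have $R\cong\bigoplus_iP_i\otimes\Hom_\Lambda(E,M_i)$ for some $\Lambda$-modules $M_i$, and then $\nu R\cong Z(\bigoplus_i P_i\otimes M_i)$. Hence $f$ factors through $\cV$. This shows that $G$ is objective with kernel $\cV$.

For denseness let $N\in\cF$. We construct an epimorphism $Z\to N$ of $\Gamma Q$-modules inductively, starting at the sinks. Let $Z_i$ be a projective $\Gamma$-module mapping onto the pullback of
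\[
N_i\longrightarrow\bigoplus_{s(\alpha)=i}N_{t(\alpha)}\longleftarrow\bigoplus_{s(\alpha)=i}Z_{t(\alpha)}.
\]
By construction the kernel $J$ of $Z\to N$ is $Q$-injective. As $\tors N=0$, we get $J=\tors Z$. Since each $Z_i$ is projective, $Z\cong\Hom_\Lambda(E,Y)$ for a $\Lambda Q$-module $Y\cong eZ$. From $eN=0$ we get $eZ=eJ$, so $Y$ is $Q$-injective. Therefore $Y\cong\nu X$ for some $X\in\cS(Q,\Lambda)$, and $G(X)\cong N$.

If $Q$ is the linear quiver $1\to\dots\to n$, then $\tors Z$ is the subrepresentation generated by $Z_1$. So $\cF=\{N\mid N_1=0\}\simeq T_{n-1}(\stG)\md$, which is abelian.

Finally let $Q$ be connected and not linear, and let $a$ be a source. Then $P_a$ is not injective. Otherwise $P_a$ would have a simple socle, at a sink $b$ say. There would be just one maximal path starting at $a$, and by counting dimensions its final segments would be the only paths ending at $b$. Then $Q$ would consist of this path. If $\Lambda$ is not semisimple, there is a simple $\stG$-module $S$. The inclusion $(\rad P_a)\otimes S\to P_a\otimes S$ is a morphism of $\cF$ whose cokernel in $\stG Q\md$ is non-zero and $Q$-injective. It is therefore monic and epic in $\cF$ without being invertible. Hence $\cF$ is not abelian.
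\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chains}$(ii)$]
For the linear quiver we have
\[
\nu X=(X_n\to X_n/X_1\to\dots\to X_n/X_{n-1}).
\]
By the description of $\tors$ just given, $G$ is the functor defined before Theorem \ref{thm:chains}. So Theorem \ref{thm:split} applies. The $nm$ objects $P_i\otimes M$ with $M$ indecomposable are indecomposable and pairwise non-isomorphic.
\end{proof}

\subsection{Relative Injective Objects}\label{subsec:inj}

Put $\cC\coloneqq\cS(Q,\Lambda)$. For a $kQ$-module $U$ and a $\Lambda$-module $M$ there is a natural isomorphism
\begin{equation}\label{eq:adj}
\Hom_{\Lambda Q}(Y,U\otimes M)\cong\Hom_\Lambda(r_UY,M),\qquad r_UY\coloneqq DU\otimes_{kQ}Y.
\end{equation}
Short exact sequences in $\cC$ split over $kQ$, so $r_U$ is exact on $\cC$. Taking $U=kQ$ and $M=D\Lambda$ gives
\begin{equation}\label{eq:inj}
\Ext^1_{\Lambda Q}(Y,kQ\otimes D\Lambda)=0\quad\text{for all }Y\in\cC.
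\end{equation}

\begin{defn}
Let $\cJ$ be an additive subcategory of $\cC$. A monomorphism $a\colon Y'\to Y$ in $\cC$ is \emph{$\cJ$-admissible} if its cokernel lies in $\cC$ and every map from $Y'$ to an object of $\cJ$ factors through $a$. The associated short exact sequence is also called $\cJ$-admissible.
\end{defn}

Composites of admissible monomorphisms are admissible, and so are pullbacks of admissible sequences along morphisms of $\cC$.

\begin{lemma}\label{lem:adm}
Let $U$ be a $kQ$-module. Suppose that for each $\Lambda$-module $M$ we are given an exact sequence
\[
0\to J^0_M\to J_M\to U\otimes M\to0\quad\text{with }J_M\in\cC\text{ and }J^0_M\in\add(kQ\otimes D\Lambda).
\]
Let $\cJ$ be the additive subcategory generated by $kQ\otimes D\Lambda$ and all $J_M$.
\begin{enumerate}[$(i)$]
\item For an exact sequence $0\to Y'\xrightarrow{a}Y\to Y''\to0$ in $\cC$, the following are equivalent: it is $\cJ$-admissible; all maps $Y'\to U\otimes M$ factor through $a$; it splits after applying $r_U$.
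\item Every object of $\cC$ has a $\cJ$-admissible monomorphism to an object of $\cJ$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ The last two conditions are equivalent by \eqref{eq:adj}. By \eqref{eq:inj}, maps from objects of $\cC$ to $U\otimes M$ lift to $J_M$. Hence the first condition implies the second.

Assume the second, and let $g\colon Y'\to J_M$. Extend the composite $Y'\to U\otimes M$ to $Y$, and lift the extension to $h\colon Y\to J_M$. Then $g-ha$ maps into $J^0_M$, so it factors through $a$ by \eqref{eq:inj}. Hence $g$ factors through $a$. Maps to $kQ\otimes D\Lambda$ factor through $a$ by \eqref{eq:inj} as well.

$(ii)$ The canonical map $Y\to\Hom_k(\Lambda,Y)$ is a split monomorphism over $kQ$, and its target lies in $\add(kQ\otimes D\Lambda)$. Lift the unit $Y\to U\otimes r_UY$ of \eqref{eq:adj} to $J_{r_UY}$. Together these give a monomorphism $Y\to\Hom_k(\Lambda,Y)\oplus J_{r_UY}$ with cokernel in $\cC$. Every map $Y\to U\otimes M$ factors through the unit, so $(i)$ applies.
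\end{proof}

\section{The Stable Auslander Algebra of a Self-injective Algebra}\label{sec:stable}

\begin{defn}
A subcategory $\cL=\add(L)$ of $\stG\md$ is \emph{cluster tilting} if it contains the projective and the injective modules, $\Ext^1_{\stG}(L,L)=0$, and every $\stG$-module $Z$ admits an exact sequence $0\to L_1\to L_0\to Z\to0$ with $L_0,L_1\in\cL$.
\end{defn}

In this section $k$ is algebraically closed and $\Lambda$ is self-injective. Our aim is the following.

\begin{prp}\label{prp:ct}
The category $\stG\md$ has a cluster tilting subcategory.
\end{prp}

For $\Lambda=k[x]/\langle x^N\rangle$ the algebra $\stG$ is preprojective, and the result is due to Geiss, Leclerc and Schröer \cite{GLS}. For mesh algebras see \cite{DI,EGL}. We give a direct proof, which also covers non-standard algebras.

\subsection{Radical Layers}

Let $\cT$ be the stable module category of $\Lambda$. Write $\rad^i$ for the powers of its radical, with $\rad^i=\cT$ for $i\le0$. We identify $\stG\md$ with the finitely presented contravariant functors on $\cT$, and put $\hat X\coloneqq\cT(-,X)$. The algebra $\stG$ is self-injective \cite[Section 3]{Eir}. So if $X$ is indecomposable and $\ell(X)$ is the Loewy length of $\hat X$, then $\hat X$ has the simple socle $\rad^{\ell(X)-1}\hat X$. Its top is denoted by $S_X$.

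Each indecomposable $X$ has an Auslander--Reiten triangle
\[
\tau X\xrightarrow{\ u\ }\theta X\xrightarrow{\ v\ }X\longrightarrow\tau X[1].
\]
The connecting morphism is annihilated by the radical, so the kernel of $\hat u$ lies in the socle of $\widehat{\tau X}$. Since $\tau$ is an autoequivalence, $\ell(\tau X)=\ell(X)$.

We use two results from the literature. The first is the radical layers theorem of Igusa and Todorov \cite{IT}, in the form due to Iyama \cite[Theorem 4.2]{Iya}; see \cite[Corollary 7.11]{INP} for stable categories. It says that for all $i\ge0$ the maps $u$ and $v$ induce exact sequences
\begin{gather}
\rad^{i-1}(-,\tau X)\to\rad^i(-,\theta X)\to\rad^{i+1}(-,X)\to0,\label{eq:rl1}\\
\rad^{i-1}(X,-)\to\rad^i(\theta X,-)\to\rad^{i+1}(\tau X,-)\to0.\label{eq:rl2}
\end{gather}

The second is Riedtmann's description of the stable Auslander--Reiten quiver, see \cite{Rie1,Rie2} and \cite[Section 2]{Asa}. Each component has the form $\Z\Delta/\langle\zeta\tau^{-r}\rangle$, where $\Delta$ is a Dynkin tree and $\zeta$ is an automorphism of $\Z\Delta$ with a fixed vertex. Such a $\zeta$ preserves the bipartition of the tree $\Delta$ of $\tau$-orbits. We can therefore give every indecomposable $X$ a \emph{colour} $c(X)\in\Z/2\Z$ such that $\tau$ preserves colours and irreducible maps change them. For indecomposable $W$ and $X$, and $i\ge0$, it follows that
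\begin{equation}\label{eq:parity}
\rad^i(W,X)=\rad^{i+1}(W,X)\quad\text{unless}\quad c(X)-c(W)\equiv i \pmod 2.
\end{equation}

\begin{lemma}\label{lem:socle}
Let $X$ be indecomposable and $0\le j\le i\le\ell(X)$. If $f\colon W\to X$ satisfies $f\circ\rad^j\subseteq\rad^i$, then $f\in\rad^{i-j}$.
\end{lemma}

\begin{proof}
By induction it suffices to treat $j=1$, and we may take $W$ indecomposable. Let $u$ and $v$ belong to the Auslander--Reiten triangle ending at $W$. Then $fv\in\rad^i$ and $fvu=0$. By \eqref{eq:rl2}, $fv=f'v$ for some $f'\in\rad^{i-1}$. Now $f-f'$ is annihilated by the radical, so it lies in the socle of $\hat X$. That socle is contained in $\rad^{i-1}\hat X$.
\end{proof}

For $X\in\cT$ and $j\in\Z$ put $L(X,j)\coloneqq\hat X/\rad^j\hat X$. This is zero for $j\le0$.

\begin{lemma}\label{lem:trunc}
For $X$ indecomposable and $-1\le j<\ell(X)$, the maps $u$ and $v$ induce an exact sequence
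\[
0\to L(\tau X,j)\to L(\theta X,j+1)\to L(X,j+2)\to S_X\to0.
\]
\end{lemma}

\begin{proof}
The case $j=-1$ is trivial, so let $j\ge0$. Exactness at the last two terms is clear. If $va\in\rad^{j+2}$, then \eqref{eq:rl1} gives $va=va'$ with $a'\in\rad^{j+1}$, and $a-a'$ factors through $u$. This is exactness at the second term. If $ua\in\rad^{j+1}$, then \eqref{eq:rl1} gives $ua=ua'$ with $a'\in\rad^j$. So $a-a'$ lies in the socle of $\widehat{\tau X}$, which is contained in $\rad^j$ because $j<\ell(\tau X)$. This is exactness at the first term.
\end{proof}

\subsection{A Cluster Tilting Module}

Let $\cL$ be the additive subcategory generated by the modules $L(X,j)$ with $X$ indecomposable and $j\equiv c(X)\pmod2$. It is finite, say $\cL=\add(L)$. Taking $j$ large shows that it contains the projective modules, which are also the injective modules.

\begin{lemma}\label{lem:rigid}
We have $\Ext^1_{\stG}(L,L)=0$.
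\end{lemma}

\begin{proof}
Fix $N=L(Z,i)$ with $Z$ indecomposable and $i\equiv c(Z)$. We may assume that $N$ is non-zero and not injective, so $1\le i<\ell(Z)$. We show by induction on $j\ge0$ that, if $X$ is indecomposable of colour $j$, then every map $f\colon\rad^j\hat X\to N$ extends to $\hat X$. For $j=0$ there is nothing to prove.

Let $j\ge1$. By \eqref{eq:rl1}, $v$ maps $\rad^{j-1}\widehat{\theta X}$ onto $\rad^j\hat X$. The summands of $\theta X$ have colour $j-1$. So by induction there is $g\colon\theta X\to Z$ with
\[
f(va)=ga+\rad^i\quad\text{for all }a\in\rad^{j-1}(-,\theta X).
\]
If $j>i$, this forces $f=0$. Assume $j\le i$. We claim that $gu\in\rad^{i-j+2}$.

For $j\ge2$ we have $gu\circ\rad^{j-2}\subseteq\rad^i$, because $vu=0$. The claim then follows from Lemma \ref{lem:socle}. For $j=1$, taking $a=u$ gives $gu\in\rad^i(\tau X,Z)$. As $c(Z)-c(\tau X)\equiv i-1$, the claim follows from \eqref{eq:parity}.

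By \eqref{eq:rl2} we have $gu=g'u$ with $g'\in\rad^{i-j+1}$, and therefore $g-g'=hv$ for some $h\colon X\to Z$. For $a\in\rad^{j-1}$ we get $g'a\in\rad^i$, so $f(va)=hva+\rad^i$. Thus $h$ defines an extension of $f$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:ct}]
We first show that every simple module over $\End(L)^{\op}$ has projective dimension at most $3$. These simple modules correspond to the indecomposable objects of $\cL$.

Consider a projective object $\hat X$. Choose $j\in\{\ell(X)-2,\ell(X)-1\}$ with $j\equiv c(X)$. Lemma \ref{lem:trunc} gives an exact sequence
\[
0\to L(\tau X,j)\to L(\theta X,j+1)\to\rad\hat X\to0
\]
whose first two terms lie in $\cL$. By Lemma \ref{lem:rigid} it stays exact under $\Hom(L,-)$. Since $\Hom(L,\rad\hat X)$ is the radical of $\Hom(L,\hat X)$, the corresponding simple module has projective dimension at most $2$.

Now consider $L(X,j)$ with $1\le j<\ell(X)$ and $j\equiv c(X)$. The sequence of Lemma \ref{lem:trunc} for $j$ projects onto the one for $j-2$, by the identity on $S_X$. Taking the mapping cone and cancelling $S_X$ yields an exact sequence in $\cL$
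\begin{multline*}
0\to L(\tau X,j)\to L(\tau X,j-2)\oplus L(\theta X,j+1)\\
\to L(\theta X,j-1)\oplus L(X,j+2)\xrightarrow{\ w\ }L(X,j)\to0.
\end{multline*}
By Lemma \ref{lem:rigid}, applying $\Hom(L,-)$ gives a projective resolution of the cokernel of $\Hom(L,w)$. The map $w$ is radical. So this cokernel is the desired simple module, provided that every non-isomorphism $f\colon L(Z,i)\to L(X,j)$ factors through $w$. Here $Z$ is indecomposable, $i\ge1$ and $i\equiv c(Z)$.

Represent $f$ by $g\colon Z\to X$ with $g\circ\rad^i\subseteq\rad^j$. If $i\ge j+2$, then $f$ factors through $L(X,j+2)$. Let $i\le j+1$. If $g$ were invertible, we would have $i\equiv j$ and $\rad^i\hat X\subseteq\rad^j\hat X$. This would force $i=j$ and make $f$ invertible. So $g$ is radical, and Lemma \ref{lem:socle} shows that $g\in\rad^{q}$ for $q=\max(1,j-i)$. By \eqref{eq:rl1}, $g=vg'$ with $g'\in\rad^{q-1}$. Then $g'\circ\rad^i\subseteq\rad^{j-1}$, so $f$ factors through $L(\theta X,j-1)$.

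We have shown that $\End(L)^{\op}$ has global dimension at most $3$. Let $Z$ be any $\stG$-module. An injective copresentation of $Z$ exhibits $\Hom(L,Z)$ as a second syzygy, so $\Hom(L,Z)$ has projective dimension at most $1$. Since $L$ is a generator, a projective resolution of this length comes from an exact sequence $0\to L_1\to L_0\to Z\to0$ with $L_0,L_1\in\cL$. Together with Lemma \ref{lem:rigid} this proves the proposition.
\end{proof}

\section{From Monomorphism Categories to Module Categories}\label{sec:from}

In this section $k$ is arbitrary, $\Lambda$ is any representation-finite algebra, and $\cC=\cS(Q,\Lambda)$.

\subsection{Induced Equivalences}

The following criterion is a form of the results of Demonet and Liu \cite{DL}. We include the proof because we need the description of the kernel.

\begin{prp}\label{prp:crit}
Let $\cJ\subseteq\cK=\add(K)$ be additive subcategories of $\cC$, and let admissible mean $\cJ$-admissible. Assume:
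\begin{enumerate}[\rm(C1)]
\item every $Y\in\cC$ has an admissible monomorphism $\eta_Y$ to an object of $\cJ$;
\item every $Y\in\cC$ has an admissible sequence $0\to K_1\to K_0\to Y\to0$ with $K_0,K_1\in\cK$;
\item every admissible sequence with both end terms in $\cK$ splits.
\end{enumerate}
Put $B\coloneqq\End_{\cC/\cJ}(K)^{\op}$. Then $H\coloneqq\Hom_{\cC/\cJ}(K,-)\colon\cC\to B\md$ is full, dense and objective. Its kernel is finite. It is generated by $\cJ$ and the objects $\cok\eta_{K'}$ with $K'\in\cK$ indecomposable.
\end{prp}

\begin{proof}
The functor $H$ induces an equivalence from $\cK/\cJ$ to the projective $B$-modules. Let $0\to K_1\xrightarrow{a}K_0\xrightarrow{p}Y\to0$ be admissible with $K_0,K_1\in\cK$. Applying (C3) to pullbacks, we see that every map from an object of $\cK$ to $Y$ lifts along $p$. As $\cJ\subseteq\cK$, it follows that
\begin{equation}\label{eq:pres}
H(K_1)\to H(K_0)\to H(Y)\to0
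\end{equation}
is exact.

Every $B$-module is the cokernel of $H(a)$ for some $a\colon K_1\to K_0$ in $\cK$. The map $(a,\eta_{K_1})$ is an admissible monomorphism, since its cokernel is an extension of $\cok\eta_{K_1}$ by $K_0$. So $H$ is dense by \eqref{eq:pres}.

Choose sequences $(a,p)$ and $(a',p')$ as in (C2) for objects $Y$ and $Y'$. A map $\varphi\colon H(Y)\to H(Y')$ lifts to the presentations \eqref{eq:pres}. This gives $f_i\colon K_i\to K_i'$ such that $f_0a-a'f_1$ factors through $\cJ$. Since $a$ is admissible, $f_0a-a'f_1=ha$ for a map $h$ factoring through $\cJ$. Then $f_0-h$ and $f_1$ induce $f\colon Y\to Y'$ with $H(f)=\varphi$. So $H$ is full.

Suppose that $f\colon Y\to Y'$ satisfies $H(f)=0$. Then $fp$ factors through $\cJ$, hence through $\eta_{K_0}\colon K_0\to J$. Therefore $f$ factors through $Y''\coloneqq\cok(\eta_{K_0}a)$. The monomorphism $\eta_{K_0}a\colon K_1\to J$ is admissible, so $H(Y'')=0$ by \eqref{eq:pres}. Thus $H$ is objective.

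Taking for $f$ an identity shows that every object of $\ker H$ is a summand of such a $Y''$. Let $\eta\colon K_1\to J'$ be the direct sum of the maps $\eta_{K'}$ over a decomposition of $K_1$ into indecomposables. The pushout of $\eta$ and $\eta_{K_0}a$ is isomorphic both to $Y''\oplus J'$ and to $\cok\eta\oplus J$. Conversely, $H(\cok\eta_{K'})=0$ by \eqref{eq:pres}. This gives the description of the kernel.
\end{proof}

\subsection{Chains of Submodules}

\begin{proof}[Proof of Theorem \ref{thm:chains}$(i)$]
Let $Q$ be the linear quiver with $n$ vertices. Apply Lemma \ref{lem:adm} with $U=P_1$ and $J_M=P_1\otimes M$. Then $r_UY=Y_n$ and $\cJ=\add\big((P_1\otimes E)\oplus(kQ\otimes D\Lambda)\big)$. The admissible sequences are those which split at the vertex $n$, and (C1) holds.

Take $K=kQ\otimes E$, so that $\cK=\cV$. The standard resolution \eqref{eq:standard} gives (C2). For (C3), let $0\to K'\to Y\to K''\to0$ be admissible with split end terms. The inclusion $K'\to P_1\otimes K'_n$ is a split monomorphism at each vertex, and it factors through $Y$. So the sequence splits at each vertex, and hence it splits.

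Now $\Hom(P_j\otimes E,X)=\Hom_\Lambda(E,X_j)$. The maps factoring through $\cJ$ are the sums of a map factoring through $X_1\subseteq X_j$ and a map factoring through an injective $\Lambda$-module. Thus $\Hom_{\cC/\cJ}(P_j\otimes E,X)$ equals $F(X)_j$ for $j\ge2$, and vanishes for $j=1$. In particular $\Hom_{\cC/\cJ}(P_j\otimes E,P_i\otimes E)$ is $\overline{\End}_\Lambda(E)$ for $2\le i\le j$, and zero otherwise. So $B\cong T_{n-1}(\stG)$ and $H\cong F$.

It remains to compute the kernel. The indecomposables of $\cK$ outside $\cJ$ are the $P_j\otimes M$ with $j\ge2$ and $M$ indecomposable and not injective. Let $I(M)$ be the injective envelope of $M$. The map
\[
P_j\otimes M\to(P_1\otimes M)\oplus(P_j\otimes I(M))
\]
is admissible. Its cokernel is the indecomposable chain $(M=\dots=M\subseteq I(M)=\dots=I(M))$ with $j-1$ copies of $M$. These chains and $\cJ$ generate $\cU$, so $\ker F=\cU$. They are pairwise non-isomorphic, lie outside $\cJ$, and correspond bijectively to the indecomposables of $\cV$ outside $\cJ$. Hence $\cU$ also has $nm$ indecomposable objects.
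\end{proof}

\subsection{Gluing Submodule Categories}

In this subsection we assume that $\stG\md$ has a cluster tilting subcategory $\cL$. We write objects of $\cS(\Lambda)$ as $N=(N_1\to N_0)$, and let
\[
\cN\coloneqq\{N\in\cS(\Lambda)\mid G(N)\in\cL\}.
\]
A short exact sequence in $\cS(\Lambda)$ is \emph{termwise split} if it splits under each of the functors $N\mapsto N_1$, $N\mapsto N_0$ and $N\mapsto N_0/N_1$.

\begin{lemma}\label{lem:local}
\begin{enumerate}[$(i)$]
\item The category $\cN$ is finite. It contains the split monomorphisms and the injective envelopes $(M\to I(M))$.
\item Every $Y\in\cS(\Lambda)$ has a termwise split sequence $0\to N'\to N\to Y\to0$ with $N,N'\in\cN$.
\item A termwise split sequence with both end terms in $\cN$ splits.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ The first two claims follow from Theorem \ref{thm:chains}$(ii)$ with $n=2$. Moreover $G(M\to I(M))=\Ext^1_\Lambda(E,M)$ is an injective $\stG$-module by the Auslander--Reiten formula.

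For the other parts, note that the complex
\[
C(N)\colon\quad\Hom_\Lambda(E,N_1)\to\Hom_\Lambda(E,N_0)\to\Hom_\Lambda(E,N_0/N_1)
\]
is a projective resolution of $G(N)$ over $\Gamma$. The functor $C$ from $\cS(\Lambda)$ to complexes is fully faithful.

$(ii)$ Choose an exact sequence $0\to L_1\to L_0\to G(Y)\to0$ with $L_i\in\cL$, and choose $N'$ with $G(N')\cong L_1$. The horseshoe lemma gives a projective resolution of $L_0$ which is a degreewise split extension of $C(Y)$ by $C(N')$. It is obtained by applying $\Hom_\Lambda(E,-)$ to a three-term complex of $\Lambda$-modules. That complex is an extension of two short exact sequences, so it is short exact. Hence the resolution is $C(N)$ for some $N\in\cN$.

$(iii)$ A degreewise split extension of $C(N'')$ by $C(N')$ is classified by a homotopy class of maps $C(N'')\to C(N')[1]$, that is, by an element of $\Ext^1_\Gamma(G(N''),G(N'))$. As $\stG\md$ is closed under extensions in $\Gamma\md$, this group vanishes for $N',N''\in\cN$.
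\end{proof}

We now cut $Q$ into pieces, each of which gives a functor to $\cS(\Lambda)$.

\begin{defn}
A \emph{bundle} is a non-empty set $b$ of arrows with a common target $t(b)$. Put $P_b\coloneqq\bigoplus_{\alpha\in b}P_{s(\alpha)}$. The arrows of $b$ define a monomorphism $P_{t(b)}\to P_b$, whose cokernel we call $W_b$. Define $\rho_b\colon\cC\to\cS(\Lambda)$ and $c_b\colon\cC\to\Lambda\md$ by
\[
\rho_bY\coloneqq\Big(\bigoplus_{\alpha\in b}Y_{s(\alpha)}\to Y_{t(b)}\Big),\qquad c_bY\coloneqq\cok\rho_bY.
\]
For $N\in\cS(\Lambda)$, let $\lambda_bN$ be the pushout of
\[
P_b\otimes N_1\longleftarrow P_{t(b)}\otimes N_1\longrightarrow P_{t(b)}\otimes N_0.
\]
\end{defn}

The given presentation of $W_b$ is minimal. Writing $\tau=D\Tr$ also for $kQ$-modules, we therefore have $c_b=\Tr W_b\otimes_{kQ}-=r_{\tau W_b}$.

\begin{lemma}\label{lem:lambda}
\begin{enumerate}[$(i)$]
\item The functor $\lambda_b$ takes values in $\cC$ and is left adjoint to $\rho_b$.
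\item There is an exact sequence
\[
0\to P_{t(b)}\otimes N_0\to\lambda_bN\to W_b\otimes N_1\to0
\]
which splits at each vertex, naturally in $N$. In particular $\lambda_b$ is exact.
\item For any two bundles $b$ and $b'$, the object $\rho_{b'}\lambda_bN$ is a direct sum of a split monomorphism and copies of $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pushout $\lambda_bN$ is an extension of $P_{t(b)}\otimes(N_0/N_1)$ by $P_b\otimes N_1$, so it lies in $\cC$. The adjunction is the universal property of the pushout. The sequence in $(ii)$ is a pushout of $(0\to P_{t(b)}\to P_b\to W_b\to0)\otimes N_1$. It is split at a vertex by any $k$-linear splitting of the sequence in brackets at that vertex.

For $(iii)$, apply the formula for $\rho_{b'}$ to the $kQ$-modules $P_{t(b)}\subseteq P_b$. This gives an inclusion $R'\subseteq R$ of projective representations of the quiver $A_2$, and $\rho_{b'}\lambda_bN$ is the pushout of $R\otimes N_1\leftarrow R'\otimes N_1\to R'\otimes N_0$. The inclusion is a projective resolution of $R/R'$. So it is a direct sum of identities, of maps with zero domain, and of copies of $(0\to k)\subseteq(k=k)$. Summands of the first two kinds contribute split monomorphisms to the pushout. Each summand of the third kind contributes $N$.
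\end{proof}

\begin{prp}\label{prp:glue}
Assume that $\stG\md$ has a cluster tilting subcategory. Suppose that the arrows of $Q$ are partitioned into bundles, and that there is a $kQ$-module $U$ such that:
\begin{enumerate}[\rm(U1)]
\item $U$ is a direct sum of modules of the form $P_i$ and $W_b$;
\item $U$ is the direct sum of $\bigoplus_b\tau W_b$ and an injective module;
\item $U$ is faithful, and every $W_b$ is a direct summand of $U$.
\end{enumerate}
Then there is a full, dense and objective functor from $\cS(Q,\Lambda)$ to a module category $B\md$, whose kernel is finite and contains $kQ\otimes D\Lambda$.
\end{prp}

\begin{proof}
Let $\cK$ be the additive subcategory generated by $\cV$ and all $\lambda_bN$ with $N\in\cN$. It is finite. By Lemma \ref{lem:lambda}$(iii)$, $\rho_b\cK\subseteq\cN$ for all $b$.

We define $J_M\to U\otimes M$ summand by summand, using (U1). For a summand $P_i$ we take the identity of $P_i\otimes M$. For a summand $W_b$ we take the epimorphism $\lambda_b(M\to I(M))\to W_b\otimes M$, whose kernel is $P_{t(b)}\otimes I(M)$. Lemma \ref{lem:adm} provides a subcategory $\cJ$ satisfying (C1), and $\cJ\subseteq\cK$ by Lemma \ref{lem:local}$(i)$. By (U2), the functor $r_U$ is the direct sum of all the $c_b$ and some evaluation functors $Y\mapsto Y_i$. In view of Proposition \ref{prp:crit}, it remains to check (C2) and (C3).

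\smallskip
\emph{Verification of} (C2). Let $Y\in\cC$, and write $\rho_bY=(Y^b_1\to Y^b_0)$. By definition there is an exact sequence
\[
0\to P_{t(b)}\otimes Y_1^b\xrightarrow{\ d_b\ }Z_b\to\lambda_b\rho_bY\to0,\qquad Z_b\coloneqq(P_b\otimes Y_1^b)\oplus(P_{t(b)}\otimes Y_0^b).
\]
Map $Z_b$ to $\bigoplus_iP_i\otimes Y_i$ by projecting onto the summands $P_{s(\alpha)}\otimes Y_{s(\alpha)}$ for $\alpha\in b$ and $P_{t(b)}\otimes Y_{t(b)}$. Summing over $b$ gives a morphism from the direct sum of these sequences to \eqref{eq:standard}. It is the identity on the left-hand terms, because the bundles partition the arrows. On the right-hand terms it is given by the counits. So the right-hand square is both a pullback and a pushout, and we obtain an exact sequence
\[
0\to\bigoplus_bZ_b\to Y^0\to Y\to0,\qquad Y^0\coloneqq\bigoplus_i(P_i\otimes Y_i)\oplus\bigoplus_b\lambda_b\rho_bY.
\]
Choose termwise split sequences $0\to N_b'\to N_b\to\rho_bY\to0$ as in Lemma \ref{lem:local}$(ii)$, and put
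\[
K_0\coloneqq\bigoplus_i(P_i\otimes Y_i)\oplus\bigoplus_b\lambda_bN_b\in\cK.
\]
By Lemma \ref{lem:lambda}$(ii)$, the induced map $K_0\to Y^0$ has kernel $\bigoplus_b\lambda_bN_b'$ and is a split epimorphism at each vertex. So the kernel $K_1$ of $K_0\to Y$ is an extension of $\bigoplus_bZ_b$ by $\bigoplus_b\lambda_bN'_b$ which splits at each vertex. Since $Z_b\in\cV$, this extension splits. Hence $K_1\in\cK$.

The map $K_0\to Y$ is a split epimorphism at each vertex, because $\bigoplus_iP_i\otimes Y_i\to Y$ is. By adjunction, $N_b\to\rho_bY$ factors through $\rho_bK_0$, so $c_bK_0\to c_bY$ is a split epimorphism too. Thus $0\to K_1\to K_0\to Y\to0$ splits under $r_U$. It is admissible by Lemma \ref{lem:adm}$(i)$.

\smallskip
\emph{Verification of} (C3). We claim that every $K'\in\cK$ has a map to some $U\otimes M$ which is a split monomorphism at each vertex. By (U3), all $P_i$ and $W_b$ embed in direct sums of copies of $U$. This proves the claim for $K'=P_i\otimes M$. For $K'=\lambda_bN$, consider the map
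\[
\lambda_bN\to(P_b\otimes N_0)\oplus(W_b\otimes N_1).
\]
Its first component is induced by the inclusions of $P_b\otimes N_1$ and $P_{t(b)}\otimes N_0$ in $P_b\otimes N_0$. Its second component is the epimorphism of Lemma \ref{lem:lambda}$(ii)$. At each vertex the map is triangular with respect to the splitting in that lemma. The diagonal entries are the split monomorphism coming from $P_{t(b)}\otimes N_0\to P_b\otimes N_0$, and an identity. So the map is a split monomorphism at each vertex. Embedding $P_b$ and $W_b$ in sums of copies of $U$ proves the claim for $\lambda_bN$. The claim passes to direct sums and summands.

Now let $0\to K'\to Y\to K''\to0$ be admissible with $K',K''\in\cK$. By Lemma \ref{lem:adm}$(i)$, the map of the claim factors through $Y$. So the sequence splits at each vertex. It also splits under each $c_b$, since $c_b$ is a summand of $r_U$. Therefore
\[
0\to\rho_bK'\to\rho_bY\to\rho_bK''\to0
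\]
is termwise split. Its end terms lie in $\cN$, so it splits by Lemma \ref{lem:local}$(iii)$. By adjunction, all maps $\lambda_bN\to K''$ and all maps $P_i\otimes M\to K''$ lift to $Y$. As $K''$ is a summand of a direct sum of such objects, the identity of $K''$ lifts to $Y$. This proves (C3).
\end{proof}

\section{Quivers of Classical Type}\label{sec:types}

We first check the hypotheses of Proposition \ref{prp:glue} for one orientation in each derived equivalence class. Self-injectivity then allows us to change the orientation.

\subsection{Orientations with a Unique Sink}\label{subsec:sink}

A \emph{branch} is a sequence of bundles $b_1,\dots,b_p$ with distinct targets $t_1,\dots,t_p$, such that for $j\ge2$ the bundle $b_j$ is a single arrow $t_{j-1}\to t_j$. The first bundle is either a single arrow or a \emph{fork}, meaning two arrows that start at different leaves of the quiver. We consider three families of quivers. Each has a unique sink $\omega$, at which all branches end.
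\begin{itemize}
\item Type $D_n$: one branch, beginning with a fork, with $p=n-2$.
\item Type $\widetilde D_n$: two branches, both beginning with forks, and meeting only at $\omega$.
\item Type $\widetilde A_n$: two branches of single arrows, of any lengths, starting at the same vertex and otherwise meeting only at $\omega$.
\end{itemize}

\begin{lemma}\label{lem:U}
For these quivers, conditions {\rm(U1)--(U3)} hold. One can take $U=P_\omega\oplus\bigoplus_bW_b$ in type $D_n$, and $U=\bigoplus_bW_b$ in types $\widetilde D_n$ and $\widetilde A_n$.
\end{lemma}

\begin{proof}
Condition (U1) is clear. For a branch $\beta=(b_1,\dots,b_p)$, let $T_\beta$ be the representation with $k$ at the vertices of $\beta$, identities on the arrows of $\beta$, and zero elsewhere. Let $\beta'$ be the other branch, if there is one, and let $S_i$ be the simple $kQ$-module at $i$. From the definition,
\[
W_{b_j}\cong S_{t_{j-1}}\quad(j\ge2),\qquad
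W_{b_1}\cong\begin{cases}T_\beta&\text{in types }D_n,\ \widetilde D_n,\\ T_{\beta'}&\text{in type }\widetilde A_n.\end{cases}
\]
The right module $\Tr W_b$ has a basis consisting of the trivial path at $t(b)$ and the paths ending at $t(b)$ whose last arrow is not in $b$. Hence
\[
\tau W_{b_j}\cong S_{t_j}\quad(j<p),\qquad
\tau W_{b_p}\cong\begin{cases}S_\omega=P_\omega&\text{in type }D_n,\\ T_{\beta'}&\text{in types }\widetilde D_n,\ \widetilde A_n.\end{cases}
\]
In the two Euclidean types, $\tau$ therefore permutes the modules $W_b$. In type $D_n$ we get $U\cong T_\beta\oplus\bigoplus_b\tau W_b$, and $T_\beta$ is the injective module at $\omega$. This proves (U2).

Every $T_\beta$ is a summand of $U$, and every path lies in a branch. The only distinct parallel paths are the two branches in type $\widetilde A_n$, and these act independently on $T_\beta\oplus T_{\beta'}$. So $U$ is faithful, which gives (U3).
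\end{proof}

\subsection{Arbitrary Orientations}

\begin{proof}[Proof of Theorem \ref{thm:classical}]
The case $A_1$ is trivial, as $\Lambda\md$ is finite. Suppose that $Q$ is linear with $n\ge2$, or is one of the quivers of Subsection \ref{subsec:sink}. In the first case we use the functor $F$ of Theorem \ref{thm:chains}. In the second we combine Proposition \ref{prp:ct}, Lemma \ref{lem:U} and Proposition \ref{prp:glue}. In both cases the kernel contains $\add(kQ\otimes D\Lambda)=\add(\Lambda Q)$. So the functor descends to a full, dense and objective functor with finite kernel on the stable category
\[
\underline{\cS}(Q,\Lambda)\coloneqq\cS(Q,\Lambda)/\add(\Lambda Q).
\]

Now let $Q'$ be any quiver as in the theorem. Any two orientations of a tree are related by reflections at sinks and sources. So are any two acyclic orientations of a cycle with the same number of clockwise arrows. Hence $Q'$ is related by reflections to a quiver $Q$ treated above, and $kQ'$ is derived equivalent to $kQ$ \cite[Chapter I]{Hap}. Tensoring with $\Lambda$ preserves derived equivalence \cite[Theorem 2.1]{Ric}, so $\Lambda Q'$ and $\Lambda Q$ are derived equivalent.

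As $\Lambda$ is self-injective, $\Lambda Q$ is Iwanaga--Gorenstein, and $\cS(Q,\Lambda)$ is its category of Gorenstein projective modules \cite{LZ,Kva}. By Buchweitz's theorem \cite[Theorem 4.4.1]{Buc}, $\underline{\cS}(Q,\Lambda)$ is equivalent to the quotient of $D^b(\Lambda Q\md)$ by the perfect complexes. The same holds for $Q'$. Derived equivalences preserve perfect complexes, so $\underline{\cS}(Q',\Lambda)\simeq\underline{\cS}(Q,\Lambda)$. The composite
\[
\cS(Q',\Lambda)\to\underline{\cS}(Q',\Lambda)\simeq\underline{\cS}(Q,\Lambda)\to B\md
\]
is full and dense. A morphism which it annihilates factors through the direct sum of a projective $\Lambda Q'$-module and an object that it annihilates. So the composite is objective. Its kernel is finite, because the first functor kills only finitely many indecomposables and induces a bijection on the isomorphism classes of the others.
\end{proof}

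\begin{rem}
That $k$ is algebraically closed was used only to obtain the colouring in Section \ref{sec:stable}. For a self-injective Nakayama algebra one can colour modules by the parity of their length. So for these algebras, and in particular for $k[x]/\langle x^N\rangle$, Theorem \ref{thm:classical} holds over every field. For the orientations of Subsection \ref{subsec:sink}, self-injectivity can be replaced by the assumption that $\stG\md$ has a cluster tilting subcategory.
\end{rem}

\subsection{Other Quivers}

For quivers of type $E$, of type $\widetilde E$, or of wild type, Theorem \ref{thm:split} still describes $\cS(Q,\Lambda)$ up to the finitely many split indecomposables. It also shows that the resulting quotient is not abelian unless $\Lambda$ is semisimple. Whether some other finite subcategory always has a module category as its quotient remains open.

\begin{thebibliography}{99}

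\bibitem{Asa} H. Asashiba, \emph{The derived equivalence classification of representation-finite selfinjective algebras}, J. Algebra 214 (1999), 182--221.

\bibitem{BBOS} U. Bauer, M. B. Botnan, S. Oppermann, J. Steen, \emph{Cotorsion torsion triples and the representation theory of filtered hierarchical clustering}, Adv. Math. 369 (2020), 107171.

\bibitem{Bir} G. Birkhoff, \emph{Subgroups of abelian groups}, Proc. London Math. Soc. (2) 38 (1935), 385--401.

\bibitem{Buc} R.-O. Buchweitz, \emph{Maximal Cohen--Macaulay Modules and Tate Cohomology}, Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.

\bibitem{Chr} M. Christ, \emph{Cluster theory of topological Fukaya categories. Part II: Higher Teichmüller theory}, arXiv:2510.05925.

\bibitem{DI} E. Darpö, O. Iyama, \emph{$d$-representation-finite self-injective algebras}, arXiv:1702.01866.

\bibitem{DL} L. Demonet, Y. Liu, \emph{Quotients of exact categories by cluster tilting subcategories as module categories}, J. Pure Appl. Algebra 217 (2013), 2282--2297.

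\bibitem{Eir} Ö. Eiríksson, \emph{From submodule categories to the stable Auslander algebra}, J. Algebra 486 (2017), 98--118; arXiv:1607.08504.

\bibitem{EGL} K. Erdmann, S. Gratz, L. Lamberti, \emph{Cluster tilting modules for mesh algebras}, arXiv:1904.01369.

\bibitem{GKKP} N. Gao, J. Külshammer, S. Kvamme, C. Psaroudakis, \emph{A functorial approach to monomorphism categories II: Indecomposables}, arXiv:2303.07753.

\bibitem{GLS} C. Geiss, B. Leclerc, J. Schröer, \emph{Rigid modules over preprojective algebras}, Invent. Math. 165 (2006), 589--632.

\bibitem{Haf} R. Hafezi, \emph{From subcategories to the entire module categories}, arXiv:1905.08597.

\bibitem{Hap} D. Happel, \emph{Triangulated Categories in the Representation Theory of Finite Dimensional Algebras}, London Math. Soc. Lecture Note Ser. 119, Cambridge Univ. Press, 1988.

\bibitem{IT} K. Igusa, G. Todorov, \emph{Radical layers of representable functors}, J. Algebra 89 (1984), 105--147.

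\bibitem{Iya} O. Iyama, \emph{$\tau$-categories I: Ladders}, Algebr. Represent. Theory 8 (2005), 297--321.

\bibitem{INP} O. Iyama, H. Nakaoka, Y. Palu, \emph{Auslander--Reiten theory in extriangulated categories}, arXiv:1805.03776.

\bibitem{Kva} S. Kvamme, \emph{An introduction to monomorphism categories}, arXiv:2407.17147.

\bibitem{Lin} Z. Lin, \emph{Abelian quotients of the categories of short exact sequences}, arXiv:1802.03683.

\bibitem{LZ} X.-H. Luo, P. Zhang, \emph{Monic representations and Gorenstein-projective modules}, Pacific J. Math. 264 (2013), 163--194.

\bibitem{Ric} J. Rickard, \emph{Derived equivalences as derived functors}, J. London Math. Soc. (2) 43 (1991), 37--48.

\bibitem{Rie1} C. Riedtmann, \emph{Algebren, Darstellungsköcher, Überlagerungen und zurück}, Comment. Math. Helv. 55 (1980), 199--224.

\bibitem{Rie2} C. Riedtmann, \emph{Representation-finite selfinjective algebras of class $A_n$}, in: Representation Theory II, Lecture Notes in Math. 832, Springer, 1980, 449--520.

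\bibitem{RS} C. M. Ringel, M. Schmidmeier, \emph{The Auslander--Reiten translation in submodule categories}, Trans. Amer. Math. Soc. 360 (2008), 691--716.

\bibitem{RZ} C. M. Ringel, P. Zhang, \emph{From submodule categories to preprojective algebras}, Math. Z. 278 (2014), 55--73.

\bibitem{ZX} P. Zhang, B.-L. Xiong, \emph{Separated monic representations II: Frobenius subcategories and RSS equivalences}, arXiv:1707.04866.

\end{thebibliography}

\end{document}
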